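\documentclass[aps,pra,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\def\vol{\mathcal{V}}
\def\br{\mathbf{r}}
\def\bk{\mathbf{k}}
\def\ncr{n_{\rm cr}}
\def\nmax{n_{\max}}
\def\Tb{T_{\rm box}}

\begin{document}

\title{Highest Bose-Einstein condensation temperature in a trap of given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the shape of a trap can raise the Bose-Einstein condensation temperature when the atom number and the condensate volume are fixed. Among all convex traps, which include the power-law laser traps and the box, the optimum is a ``funnel'': a hard-walled cone with a uniform force directed toward its apex. In the local density approximation this holds for any equation of state. In Hartree-Fock theory, $10^6$ Rubidium-87 atoms which condense at 530\,nK in a Laguerre-Gaussian trap of order six condense at 860\,nK in a funnel of the same volume. We also derive from the many-body Hamiltonian, with no mean-field or local density approximation, an explicit ceiling valid for any trap and any atom number. For soft short-range repulsion in the dilute limit, we prove that every convex trap obeys $T_c\leqslant\Tb[1+(3.02+o(1))\sqrt{a\bar n^{1/3}}]$, where $a$ is the scattering length and $\bar n$ the mean condensate density. The Hartree-Fock temperature of the funnel has exactly this constant.
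\end{abstract}
\maketitle

\section{Introduction}

Shaped laser light has turned the confining potential of an ultracold gas into a quantity that can be designed. Bose-Einstein condensates are now produced in optical boxes\,\cite{Gaunt}, and a small attractive ``dimple'' can drive a gas through the transition\,\cite{Dimple}. It is therefore useful to know which potential gives the highest transition temperature $T_c$.

Since compression alone raises $T_c$, shapes have to be compared at equal size. Jaouadi \textit{et al.}\,\cite{Jaouadi} made this comparison for the power-law traps\,\cite{Bagnato} formed by dark Laguerre-Gaussian beams of order $\ell$. They fixed the atom number and the Thomas-Fermi volume of the condensate, and found in mean-field theory that $T_c$ rises from 360\,nK for $\ell=1$ to 530\,nK for $\ell=6$. This suggests that the box, reached for $\ell\to\infty$, is the best one can do. Finite-size corrections\,\cite{Jaouadi2011} and interaction shifts\,\cite{Zobay,ZMK} have been calculated for the same family of potentials, but these calculations say nothing about other shapes.

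Rigorous results on the interacting gas concern particular geometries. Harmonic traps have been treated in weak-coupling scaling limits\,\cite{Deuchert}. For the homogeneous gas of density $n$, Seiringer and Ueltschi\,\cite{SU} proved that the relative shift of $T_c$ is asymptotically at most $5.09\sqrt{an^{1/3}}$, and Nam \textit{et al.}\,\cite{Nam} recently lowered the constant to $3.52$. We know of no bound that is uniform in the shape of the trap.

Here, we solve the optimization problem, with the normalization of Ref.\,\cite{Jaouadi}. We first find the best convex trap and its mean-field transition temperature. We then prove a ceiling for the exact many-body state in an arbitrary potential, and show that in the dilute limit it can be lowered to the mean-field optimum. The many-body results are upper bounds. That they are reached is shown in Hartree-Fock theory only.

\section{Description of the trap and of the gas}

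We consider bosons of mass $m$ with the one-body Hamiltonian $h=-\hbar^2\nabla^2/2m+V(\br)$, of lowest eigenvalue $E_0$. The potential is continuous in an open region, which may be bounded by hard walls, and $\inf V=0$. It is confining: $V\to\infty$ at infinity and $\mathrm{Tr}\,e^{-\beta h}<\infty$, with $\beta=1/k_BT$. It may contain a lattice, disorder or several wells. We call the trap convex if the region and the function $V$ are convex.

The atoms interact through an even, bounded potential $v\geqslant0$ of finite range $R$, and we set
\begin{equation}
g=\int v\,d^3r=\frac{4\pi\hbar^2a}{m}\,.
\end{equation}
Thus $a$ is the Born scattering length, which approaches the true one for a soft potential. The gas is in the grand-canonical Gibbs state of the many-body Hamiltonian $H$ at chemical potential $\mu$, and the partition function is assumed finite near the values of $\beta$ and $\mu$ considered. We denote by $\gamma$ the one-body density matrix, by $n(\br)$ the density, by $N=\mathrm{Tr}\,\gamma$ the atom number and by $N_0$ the largest eigenvalue of $\gamma$.

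In the thermodynamic limit, $V(\br)$ is replaced by $V(\br/L)$ and $N$ by $L^3N$, with $L\to\infty$. We say that the gas is condensed if $N_0$ is unbounded in this limit, and $T_c$ is the supremum of the temperatures at which this happens. Our bounds then hold for any stricter definition of condensation.

We write $\lambda=(2\pi\hbar^2\beta/m)^{1/2}$, $q=a/\lambda$, $\zeta=\zeta(\frac32)$ and $\ncr=\zeta/\lambda^3$, so that $\beta g/\lambda^3=2q$. The Bose function
\begin{equation}
G(x)=\sum_{j\geqslant1}\frac{e^{-jx}}{j^{3/2}}\geqslant\zeta-2\sqrt{\pi x}
\label{Eq:G}
\end{equation}
is decreasing and convex. The inequality follows from $-G'(x)\leqslant\sqrt{\pi/x}$.

\section{Bose-Einstein condensation in a trap of arbitrary shape}

\subsection{Geometrical aspects}

At zero temperature, the Thomas-Fermi condensate has the density $n_0=(\mu_0-V)/g$ in the region $K$ where $V<\mu_0$, with $\int_Kn_0=N$. Let $\vol_c$ be the volume of $K$, $\bar n=N/\vol_c$ the mean density and $\nmax=\mu_0/g$ the peak density. For any trap,
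\begin{equation}
\frac{1}{\vol_c}\int_KV\,d^3r=g\,(\nmax-\bar n)\,.
\label{Eq:meanV}
\end{equation}
We keep $N$ and $\vol_c$ fixed, and measure temperatures against that of the ideal homogeneous gas,
\begin{equation}
k_B\Tb=\frac{2\pi\hbar^2}{m}\left(\frac{\bar n}{\zeta}\right)^{2/3}.
\end{equation}

Suppose now that the trap is convex, and place the origin at a point, possibly on a wall, where $V$ reaches its infimum. Let $W(\varepsilon)$ be the volume of the part of $K$ where $V<\varepsilon$. For $\br\in K$ and $0<y\leqslant1$, convexity gives $V(y\br)\leqslant yV(\br)<y\mu_0$. Hence $W(y\mu_0)\geqslant y^3\vol_c$, and
\begin{equation}
gN=\int_0^{\mu_0}W(\varepsilon)\,d\varepsilon\geqslant\frac{\mu_0\vol_c}{4}\,.
\end{equation}
This is an elementary case of Berwald's inequality\,\cite{Berwald}. It shows that $\nmax\leqslant4\bar n$, and therefore that $W(\varepsilon)\geqslant\vol_c\min[1,(\varepsilon/4g\bar n)^3]$. Any non-increasing function $F\geqslant0$ is a superposition of step functions, so that
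\begin{equation}
\int_KF(V)\,d^3r\geqslant\vol_c\int_0^13y^2F(4g\bar ny)\,dy\,.
\label{Eq:geom}
\end{equation}

Equality holds if $K$ is enclosed by hard walls and $V$ grows linearly along each ray from the origin, reaching $4g\bar n$ at the far end. We call such a trap a \textit{funnel}. The simplest one is a cone of height $z_0$, closed by a flat lid, with its apex at $z=0$ and
\begin{equation}
V=4g\bar n\,z/z_0
\label{Eq:funnel}
\end{equation}
inside. Only a uniform force is needed.

\subsection{Transition temperature}
\label{Sec:Tc}

In this subsection we use the local density approximation, as in Refs.\,\cite{Jaouadi,Zobay,ZMK}. Let $F_T(\varepsilon)$ be the density of the homogeneous gas when its chemical potential lies $\varepsilon$ below the critical value. The critical atom number is
\begin{equation}
N_{\rm cr}(T)=\int F_T(V)\,d^3r\,.
\label{Eq:Ncr}
\end{equation}
The density increases with the chemical potential, so $F_T$ is decreasing and Eq.\,(\ref{Eq:geom}) applies. The funnel has no atoms outside $K$, and thus has the smallest $N_{\rm cr}$ at every temperature. Consequently, \textit{whatever the equation of state, no convex trap with the same $N$ and $\vol_c$ condenses at a higher temperature than the funnel.} Equality of the critical numbers requires equality in the bound on $W$ and no accessible volume outside $K$, that is, another funnel.

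To evaluate the optimum we take the Hartree-Fock equation of state, $n\lambda^3=G(\beta[2gn-\mu])$, whose critical chemical potential is $2g\ncr$. No expansion in $q$ is needed, since $F_T$ is given parametrically by
\begin{equation}
\lambda^3F_T=G(x)\,,\qquad\beta\varepsilon=x+4q\,[\zeta-G(x)]\,.
\label{Eq:HF}
\end{equation}
The transition temperature of the funnel solves
\begin{equation}
\bar n=\int_0^13y^2F_T(4g\bar ny)\,dy\,.
\label{Eq:Tfunnel}
\end{equation}

Table\,\ref{Tab} uses the parameters of Ref.\,\cite{Jaouadi}, for which $g\bar n/k_B=70$\,nK and $a\bar n^{1/3}=0.030$. The new entries follow by hand quadrature from the series $G(x)=\zeta-2\sqrt{\pi x}+1.4604\,x-0.1039\,x^2+\ldots$ For the funnel, both sides of Eq.\,(\ref{Eq:Tfunnel}) equal $1.54/\lambda^3$ at $T=1.42\,\Tb$. The gain over the harmonic trap is 140\%, against about 50\% for $\ell=6$.

\begin{table}[t]
\caption{Mean-field transition temperatures in the thermodynamic limit, for $10^6$ Rubidium-87 atoms with $a=5.3$\,nm and $\vol_c=5.3\times10^3\,\mu$m$^3$. The first two values are quoted from Ref.\,\cite{Jaouadi}.}
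\label{Tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Trap & $\nmax/\bar n$ & $T_c$ (nK)\\
\hline
Harmonic & 2.5 & 360\\
Laguerre-Gaussian, $\ell=6$ & 1.25 & 530\\
Box & 1 & 608\\
Cylinder with axial force & 2 & 720\\
Funnel (optimum) & 4 & 860
\end{tabular}
\end{ruledtabular}
\end{table}

In the dilute limit, $\beta\varepsilon=O(q)$ throughout the funnel. Equations\,(\ref{Eq:G}) and (\ref{Eq:HF}) give $\beta\varepsilon-8q\sqrt{\pi\beta\varepsilon}\leqslant x\leqslant\beta\varepsilon$, hence $\lambda^3F_T=\zeta-2\sqrt{\pi\beta\varepsilon}+O(q)$. Equation\,(\ref{Eq:Tfunnel}) becomes $\bar n\lambda^3=\zeta-\frac{24}{7}\sqrt{\pi\beta g\bar n}+O(q)$, or
\begin{gather}
T_c/\Tb=1+c_\star\sqrt{a\bar n^{1/3}}+O(a\bar n^{1/3})\,,
\label{Eq:sqrt}\\
c_\star=\frac{16\sqrt{2\pi}}{7\,\zeta^{2/3}}\simeq3.02\,.\nonumber
\end{gather}
This gain is of lower order in $a$ than the shift $1.3\,a\bar n^{1/3}$ caused by critical fluctuations in a box\,\cite{MC}.

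Convexity may be dropped if the peak density is specified. By Eq.\,(\ref{Eq:HF}), $\varepsilon$ is a convex decreasing function of $F_T$, so $F_T$ is convex. Jensen's inequality and Eq.\,(\ref{Eq:meanV}) then give $N_{\rm cr}\geqslant\vol_cF_T(g[\nmax-\bar n])$ for any trap. The highest Hartree-Fock temperature at given $\bar n$ and $\nmax$ therefore solves
\begin{equation}
\bar n\lambda^3=G\big(\beta[\,g(\nmax+\bar n)-2g\ncr]\big)\,.
\label{Eq:HFopt}
\end{equation}
It is approached by a box containing a dimple of depth $g(\nmax-\bar n)$ and vanishing volume. It diverges with $\nmax$, which is why some restriction on the trap is necessary.

\subsection{Ceiling beyond mean-field theory}

We now return to the exact Gibbs state. Let $u$ be any real, bounded, normalized orbital of finite energy, and define
\begin{gather}
D=\iint v(\br-\br')\,u^2(\br)\,n(\br')\,d^3r\,d^3r'\,,\nonumber\\
\theta=\beta\big(\langle u,hu\rangle+2D-\mu\big)\,.
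\end{gather}
We show that, \textit{in any trap, $\theta>0$ and}
\begin{equation}
\exp\left(\int u^2\ln n\;d^3r\right)\geqslant\frac{G(\theta)}{\lambda^3}\,.
\label{Eq:main}
\end{equation}

The first step compares $\gamma$ with a mean-field Hamiltonian. Let $\hat\psi(f)$ annihilate an atom in the orbital $f$. Let $\psi_{ij}(f)$ be its matrix elements between eigenstates of $H-\mu\hat N$, whose Gibbs weights are $p_i$. Expanding the double commutator $[\hat\psi(f),[H-\mu\hat N,\hat\psi^\dagger(f)]]$ in these states gives
\begin{equation}
\sum_{ij}(p_i-p_j)\ln\frac{p_i}{p_j}\,|\psi_{ij}(f)|^2=\beta\langle f,(h_{\rm HF}-\mu)f\rangle\,.
\label{Eq:dc}
\end{equation}
Here $h_{\rm HF}$ is the sum of $h$, the direct potential $v*n$, and the exchange operator of kernel $v(\br-\br')\gamma(\br,\br')$, built from the exact $\gamma$. For $f$ in the domain of $h$ the sums converge, because $v$ is bounded and all moments of $H$ and $\hat N$ are finite.

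For $0<s<1$, put $w_{ij}=sp_i+(1-s)p_j$. The commutation relations give
\begin{align}
\sum_{ij}(p_i-p_j)\,\psi_{ij}(f)\,\psi_{ij}^*(f')&=\langle f,f'\rangle\,,\\
\sum_{ij}w_{ij}\,|\psi_{ij}(f')|^2&=\langle f',(\gamma+s)f'\rangle\,.
\end{align}
With $f'=(\gamma+s)^{-1}f$, the Cauchy-Schwarz inequality yields
\begin{equation}
\langle f,(\gamma+s)^{-1}f\rangle\leqslant\sum_{ij}\frac{(p_i-p_j)^2}{w_{ij}}\,|\psi_{ij}(f)|^2\,.
\end{equation}
The integral of the right-hand side over $s$ is the sum in Eq.\,(\ref{Eq:dc}). Therefore
\begin{equation}
\Theta\equiv\ln(1+\gamma^{-1})\leqslant\beta\,(h_{\rm HF}-\mu)\,,
\label{Eq:op}
\end{equation}
and this extends by closure to all orbitals of finite energy. It is an operator form of the correlation inequalities of Roepstorff and of Fannes and Verbeure\,\cite{Roepstorff}.

We apply it to $u_\bk=u\,e^{i\bk\cdot\br}$. Since $|\gamma(\br,\br')|^2\leqslant n(\br)n(\br')$, the exchange term is at most the direct term $D$. Hence $\langle u_\bk,\Theta u_\bk\rangle\leqslant\theta+\beta\hbar^2k^2/2m$, and $\theta>0$ because $\Theta$ is positive. Now $\ln\gamma=-\ln(e^\Theta-1)$ is a convex decreasing function of $\Theta$, so Jensen's inequality gives
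\begin{equation}
\langle u_\bk,(\ln\gamma)\,u_\bk\rangle\geqslant\ln B_\bk\,,\quad
B_\bk=\frac{1}{e^{\theta+\beta\hbar^2k^2/2m}-1}\,.
\label{Eq:Bk}
\end{equation}

The second step passes from momentum to position. Let $P_\bk=\lambda^3B_\bk/G(\theta)$, which is a probability density for the measure $d^3k/(2\pi)^3$. For a positive operator $O$ and any vector $\xi$,
\begin{equation}
\langle u_\bk,O^{-1}u_\bk\rangle\geqslant2\,\mathrm{Re}\langle\xi,u_\bk\rangle-\langle\xi,O\xi\rangle\,.
\end{equation}
We choose $O=s+\gamma/P_\bk$ and $\xi=u_\bk/(s+n)$, with $s>0$, and average over $\bk$ with the weight $P_\bk$. This weight cancels in the term containing $\gamma$, which equals $\int u^2n/(s+n)^2$ by Plancherel's theorem. Adding the three terms, we obtain
\begin{equation}
\int\!\frac{d^3k}{(2\pi)^3}P_\bk\Big\langle u_\bk,\frac{1}{s+\gamma/P_\bk}\,u_\bk\Big\rangle\geqslant\int\frac{u^2\,d^3r}{s+n}\,.
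\end{equation}
We next use $\ln x=\int_0^\infty[(1+s)^{-1}-(s+x)^{-1}]\,ds$ on both sides. The integrations may be exchanged, because the positive parts of both logarithms are integrable. The result is
\begin{equation}
\int u^2\ln n\,d^3r\geqslant\int\!\frac{d^3k}{(2\pi)^3}P_\bk\big[\langle u_\bk,(\ln\gamma)u_\bk\rangle-\ln P_\bk\big].
\end{equation}
By Eq.\,(\ref{Eq:Bk}) the bracket is at least $\ln[G(\theta)/\lambda^3]$, which proves Eq.\,(\ref{Eq:main}).

The trial states $u_\bk$ are familiar from spectral theory\,\cite{Laptev}, where they bound the arithmetic mean $\int u^2n$ for non-interacting particles. Equation\,(\ref{Eq:main}) bounds the smaller geometric mean and includes the interactions.

To eliminate $\mu$ we use, as in Ref.\,\cite{SU}, the fact that for $\mu<E_0$ the kernel of $\gamma$ is dominated by that of the ideal gas\,\cite{Ginibre}. This can be read from Eq.\,(\ref{Eq:loops}) below. It implies, for every $\mu$,
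\begin{equation}
\beta(E_0-\mu)\leqslant\ln(1+1/N_0)\,.
\label{Eq:mu}
\end{equation}

Let us take for $u$ the Gross-Pitaevskii ground state of $N$ atoms, with peak density $n_{\rm GP}=N\max u^2$, and measure its size by the entropic volume $\vol_S=\exp(-\int u^2\ln u^2)$. Since $u$ is the ground state of $h+gNu^2$, we have $\langle u,hu\rangle\leqslant E_0+gn_{\rm GP}$. In addition $D\leqslant gn_{\rm GP}$, and Jensen's inequality gives $N\geqslant\vol_S\exp(\int u^2\ln n)$. Thus, \textit{for any trap and any atom number,}
\begin{equation}
\frac{N\lambda^3}{\vol_S}\geqslant G\Big(3\beta gn_{\rm GP}+\ln(1+1/N_0)\Big)\,.
\label{Eq:finite}
\end{equation}
When $N_0\gg1$ and $gn_{\rm GP}\ll k_BT$, the right-hand side is close to $\zeta$. No trap, lattice or disordered potential can then do appreciably better than a box of volume $\vol_S$.

For $g=0$, Eq.\,(\ref{Eq:finite}) is sharp at every value of $N_0$. It suffices to take $u$ constant on a large ball, with a smooth Gaussian edge of fixed width, and $V=\hbar^2\nabla^2u/2mu$ up to a constant. The two sides then differ by surface terms only.

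In the thermodynamic limit, we can use the Thomas-Fermi volume itself. Consider a sequence of condensed states with $\liminf\mu\geqslant\mu_*$. By Eq.\,(\ref{Eq:mu}), $\mu_*=0$ is always allowed. Let $A$ be an open subset of $K$, let $V_A$ be the mean potential in $A$, and let $n_A$ be a limit point of the mean density in the dilated region.

We choose a smooth $u$, compactly supported in $A$, with $u^2\leqslant(1+\alpha)/|A|$, and dilate it with the trap. Its kinetic energy vanishes as $L^{-2}$, and $v*u^2$ is eventually supported in the dilated region. In the limit, $\langle u,hu\rangle\leqslant(1+\alpha)V_A$, $D\leqslant(1+\alpha)gn_A$, and the left-hand side of Eq.\,(\ref{Eq:main}) is at most $(1+\alpha)n_A$. Letting $\alpha\to0$ gives
\begin{equation}
n_A\lambda^3\geqslant G\big(\beta[V_A+2gn_A-\mu_*]\big)\,.
\label{Eq:local}
\end{equation}
This inequality remains true if $n_A$ is increased. For $A=K$ we have $n_K\leqslant\bar n$, and Eq.\,(\ref{Eq:meanV}) shows that \textit{condensation in any trap requires}
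\begin{equation}
\bar n\lambda^3\geqslant G\big(\beta[\,g(\nmax+\bar n)-\mu_*]\big)\,.
\label{Eq:ceiling}
\end{equation}
With $\mu_*=0$, every convex trap thus obeys $\bar n\lambda^3\geqslant G(5\beta g\bar n)$. For the parameters of Table\,\ref{Tab}, this means $T_c<1.11\,\mu$K.

\subsection{Chemical potential at the onset of condensation}

Equation\,(\ref{Eq:ceiling}) would coincide with the Hartree-Fock optimum\,(\ref{Eq:HFopt}) if we could take $\mu_*=2g\ncr$. We now show that this is almost allowed for soft short-range potentials.

\textit{For each $0<\delta<1$ there is $\varrho\leqslant1$, and for each $\Lambda$ there is $q_0>0$, with the following property. If $R\leqslant\varrho\lambda$, $v\leqslant\Lambda g/\lambda^3$ and $0<q\leqslant q_0$, then in every trap}
\begin{equation}
\mu\leqslant(2-\delta)\,g\ncr\quad\Longrightarrow\quad N_0\leqslant C_\delta/q\,.
\label{Eq:threshold}
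\end{equation}

We measure lengths in units of $\lambda$ and imaginary time in units of $\beta$. Then $\beta v=b\,w$, with $b=2q$, $\int w=1$ and $w\leqslant\Lambda$. Equation\,(\ref{Eq:mu}) settles the case $\beta\mu<-b$, so we may assume that the fugacity is $z=1+O(b)$.

A Brownian path of duration $j$ is cut into $j$ legs of unit duration, and two legs interact through $b\int_0^1w(\omega(s)-\omega'(s))\,ds$. We denote by $U(\omega)$ the sum over pairs of legs within a path, and by $U(\omega,\omega')$ the sum over pairs taken from two paths. Let $dW^j_{\br\br'}$ be the Wiener bridge measure, of mass $j^{-3/2}e^{-\pi|\br-\br'|^2/j}$. The Feynman-Kac representation\,\cite{Ginibre} reads
\begin{equation}
\gamma(\br,\br')=\sum_{j\geqslant1}z^j\!\int\!dW^j_{\br\br'}\,e^{-\beta V(\omega)-U(\omega)}\big\langle e^{-U(\omega,\mathcal L)}\big\rangle,
\label{Eq:loops}
\end{equation}
where $V(\omega)$ is the time integral of $V$ along the path, infinite if the path hits a wall. The average is over a gas $\mathcal L$ of closed loops. These have the reference measure $\sum_j(z^j/j)\,d^3r\,dW^j_{\br\br}$, the individual weights $e^{-\beta V-U}$, and the pair interaction $U$.

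We fix an integer $M\geqslant2$ and a number $\varrho\leqslant1$ such that
\begin{equation}
\kappa\equiv\sum_{j\leqslant M}\frac{1+e^{-\pi\varrho^2}(1-j/M)}{j^{3/2}}\geqslant\Big(2-\frac\delta2\Big)\zeta\,.
\end{equation}
Below, $C$ denotes constants depending only on $M$ and $\Lambda$. Let $\nu$ be the reference measure restricted to loops with $j\leqslant M$. If the longer loops are frozen, the short ones form a gas of the same kind in a field $\Phi(\br,s)\geqslant0$ of period one in $s$. This field is the sum of $\beta V$ and of the potential created by the frozen loops. We write $\langle\cdot\rangle_\Phi$ for the corresponding average and define
\begin{equation}
Q=\sup_{\Phi,\br}\;\mathbb E\Big[e^{-\Phi(\omega)-U(\omega)}\big\langle e^{-U(\omega,\mathcal L)}\big\rangle_\Phi\Big]\,.
\label{Eq:Q}
\end{equation}
Here $\mathbb E$ averages over free paths of $M$ legs starting at $\br$, and the supremum runs over all non-negative periodic fields and all walls.

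Now split the open path of Eq.\,(\ref{Eq:loops}) into blocks of $M$ legs, discarding the weight of a final incomplete block. For two blocks,
\begin{equation}
\big\langle e^{-U(\omega_1\omega_2,\mathcal L)}\big\rangle_\Phi=\big\langle e^{-U(\omega_1,\mathcal L)}\big\rangle_\Phi\big\langle e^{-U(\omega_2,\mathcal L)}\big\rangle_{\Phi'}\,,
\end{equation}
where $\Phi'$ is $\Phi$ plus the potential created by $\omega_1$. Likewise, $\Phi(\omega_2)+U(\omega_1,\omega_2)=\Phi'(\omega_2)$. Each block therefore carries a weight of the form appearing in Eq.\,(\ref{Eq:Q}), with a field that depends only on the earlier blocks. We integrate the blocks from the last to the first, and then average over the long loops. Since $\gamma$ has a symmetric non-negative kernel,
\begin{equation}
N_0\leqslant\sup_\br\int\gamma(\br,\br')\,d^3r'\leqslant\sum_{j\geqslant1}z^jQ^{\lfloor j/M\rfloor}\,.
\label{Eq:Schur}
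\end{equation}

It remains to estimate $Q$. For paths of at most $M$ legs, $U\leqslant Cb$. By translation invariance, a path $\omega$ of $j'$ legs satisfies
\begin{equation}
\int\nu(d\omega')\,U(\omega,\omega')=b\,j'\sum_{j\leqslant M}z^jj^{-3/2}\,.
\label{Eq:direct}
\end{equation}
The one-loop density of the gas is
\begin{equation}
\nu(d\omega')\,e^{-\Phi(\omega')-U(\omega')}\big\langle e^{-U(\omega',\mathcal L)}\big\rangle_\Phi\,.
\end{equation}
It is at most $\nu$, and so by Eq.\,(\ref{Eq:direct}) it is at least $(1-Cb)e^{-\Phi}\nu$. The two-loop density is at most $\nu\otimes\nu$, whence $\langle U(\omega,\mathcal L)^2\rangle_\Phi\leqslant Cb^2$. Using $e^{-x}\leqslant1-x+x^2/2$, we get
\begin{equation}
e^{-U(\omega)}\big\langle e^{-U(\omega,\mathcal L)}\big\rangle_\Phi\leqslant1-X+\Delta+Cb^2\,,
\end{equation}
where
\begin{align}
X&=U(\omega)+\int\nu(d\omega')\,U(\omega,\omega')\,,\\
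\Delta&=\int\nu(d\omega')\,U(\omega,\omega')\,\big[1-e^{-\Phi(\omega')}\big]\,.
\end{align}
The path $\omega$ contains $M-j$ pairs of legs separated by a time $j$, and each pair has a mean interaction of at least $b\,j^{-3/2}e^{-\pi\varrho^2}$. Together with Eq.\,(\ref{Eq:direct}), this gives $\mathbb EX\geqslant bM\kappa-Cb^2$. Since $X\leqslant1$ for small $b$, the expectation in Eq.\,(\ref{Eq:Q}) is at most
\begin{equation}
1-bM\kappa+\mathbb E\Delta+Cb^2\,.
\label{Eq:Qbound}
\end{equation}

The term $\Delta$ describes the depletion of the thermal cloud by the field. It can matter only if the field already suppresses the path itself. Indeed, let $p=\mathbb E[1-e^{-\Phi(\omega)}]$. If $p\geqslant bM\kappa$, the expectation in Eq.\,(\ref{Eq:Q}) is at most $1-p\leqslant1-bM\kappa$, and nothing more is needed.

Otherwise $p\leqslant Cb$. We translate $\br$ to the origin and bound $w$ by $\Lambda$ times the indicator of the unit ball. This gives
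\begin{equation}
\mathbb E\Delta\leqslant Cb\int\sigma(d\omega')\,\big[1-e^{-\Phi(\omega')}\big]\,,
\label{Eq:sigma}
\end{equation}
where $\sigma$ is a finite measure, absolutely continuous with respect to $\nu$ and independent of $b$, $w$ and $\Phi$. Cut $\omega'$ into half-legs. The bracket is at most the sum of the same expressions for the half-legs.

Under $\sigma$, the law of each half-leg is absolutely continuous with respect to Wiener measure with a uniformly distributed starting point. The latter has the same null sets as the law of $\omega$ on the time interval $[1,\frac32]$, or on $[\frac32,2]$. Under the matching one of these two laws, $1-e^{-\Phi}$ has mean at most $p$, by periodicity. Now a function with values in $[0,1]$ and small mean under a probability measure has a uniformly small integral under any fixed finite measure that is absolutely continuous with respect to it. The integral in Eq.\,(\ref{Eq:sigma}) thus tends to zero with $b$, uniformly in $\Phi$.

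In both cases we conclude, using Eq.\,(\ref{Eq:Qbound}) in the second, that $Q\leqslant1-bM\kappa+o(b)$. The hypothesis of Eq.\,(\ref{Eq:threshold}) reads $\ln z\leqslant(2-\delta)b\zeta$, so that $z^MQ\leqslant e^{-bM\delta\zeta/4}$ for small $b$. Summing the series\,(\ref{Eq:Schur}) proves Eq.\,(\ref{Eq:threshold}).

\subsection{Dilute limit}

The bound\,(\ref{Eq:threshold}) does not depend on $L$. Under its assumptions we may therefore set $\mu_*=(2-\delta)g\ncr$ in Eqs.\,(\ref{Eq:local}) and (\ref{Eq:ceiling}). For arbitrary traps, the many-body ceiling is then the Hartree-Fock optimum\,(\ref{Eq:HFopt}) with $2$ replaced by $2-\delta$.

For convex traps we use Eq.\,(\ref{Eq:local}). Whether $n_A$ is smaller or larger than $\ncr$, it implies
\begin{equation}
n_A\lambda^3\geqslant G\big(\beta[V_A+\delta g\ncr]\big)\,.
\end{equation}
Summing over small disjoint cubes that exhaust $K$ gives $N\lambda^3\geqslant\int_KG(\beta[V+\delta g\ncr])\,d^3r$. Equations\,(\ref{Eq:geom}) and (\ref{Eq:G}) then yield
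\begin{equation}
\bar n\lambda^3\geqslant\zeta-\frac{24}{7}\sqrt{\pi\beta g\bar n}-2\sqrt{\pi\delta\beta g\ncr}\,.
\end{equation}
For $t=T/\Tb>1$ we have $\bar n\lambda^3=\zeta t^{-3/2}$ and $\beta g\bar n\leqslant\beta g\ncr=2\zeta q$, so that
\begin{equation}
1-t^{-3/2}\leqslant\Big(\frac{24}{7}+2\sqrt\delta\Big)\sqrt{\frac{2\pi q}{\zeta}}\,.
\end{equation}
The bound with $\mu_*=0$ already forces $t\to1$ as $a\bar n^{1/3}\to0$, so the assumptions on $v$ are needed only near $\Tb$. Inserting $q=\zeta^{-1/3}a\bar n^{1/3}t^{1/2}$, we find that \textit{the exact transition temperature of every convex trap satisfies}
\begin{equation}
T_c\leqslant\Tb\Big[1+\big(c_\star+o(1)\big)\sqrt{a\bar n^{1/3}}\,\Big]\,.
\label{Eq:final}
\end{equation}
The constant $c_\star$ is that of the funnel, Eq.\,(\ref{Eq:sqrt}). The term $o(1)$ is independent of the trap. It vanishes when $a/\lambda\to0$ at fixed $\Lambda$ and $R/\lambda$, and then $R/\lambda\to0$.

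\subsection{Experimental constraints}

The geometry of Eq.\,(\ref{Eq:funnel}) is close to an existing one, the gravito-optical trap based on a conical blue-detuned beam\,\cite{Ovchinnikov}, to which a light sheet would be added as a lid. For the parameters of Table\,\ref{Tab}, the potential must rise by $k_B\times280$\,nK from the apex to the lid. With $z_0=20\,\mu$m, the lid has a radius of 16\,$\mu$m and the force is 14\% of the weight of the atom. Gravity, partly compensated by a magnetic gradient, can provide it.

A simpler option is a cylindrical box with an axial force such that $V$ rises by $2g\bar n$ from bottom to top. Equations\,(\ref{Eq:Ncr}) and (\ref{Eq:HF}) give 720\,nK in that case.

The higher peak density has a cost in three-body losses, which in a pure condensate are proportional to $\int n_0^3/N$. This quantity is $3.2\,\bar n^2$ in the funnel, compared with $2.4\,\bar n^2$ in a harmonic trap and $\bar n^2$ in a box. Soft walls and the finite atom number will also modify the values of Table\,\ref{Tab}, and we have not evaluated these corrections.

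The prefactor of the condensate growth rate used in Ref.\,\cite{Jaouadi} is proportional to $T^2$, and is thus more than 2.5 times larger in the funnel than for $\ell=6$. The formation time also depends on how the chemical potential varies with the condensate number, and we make no claim about it.

\section{Conclusion}

At fixed atom number and condensate volume, the increase of $T_c$ found in power-law traps does not end with the box. The best convex trap is a funnel. It raises the mean-field transition temperature by 140\% over the harmonic trap, nearly three times the gain obtained with $\ell=6$ Laguerre-Gaussian beams.

The limits on this gain do not rely on mean-field theory. Equations\,(\ref{Eq:finite}) and (\ref{Eq:ceiling}) hold for the exact Gibbs state in any potential. For soft short-range interactions, Eq.\,(\ref{Eq:final}) shows that no convex trap exceeds the Hartree-Fock temperature of the funnel at order $\sqrt a$.

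Two points remain open. Unlike those of Refs.\,\cite{SU,Nam}, our many-body bounds involve the Born coupling and do not cover hard cores. Moreover, a many-body proof that the funnel reaches Eq.\,(\ref{Eq:final}) would require a proof of condensation close to the transition. To our knowledge, condensation in the thermodynamic limit of the continuum gas has been established only at sufficiently low temperature\,\cite{OpenAI}.

\end{document}
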